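\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[Blaschke Factorization and Bessel's Inequality]{Blaschke Factorization and Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coifman and Steinerberger proved that dividing a holomorphic function by its Blaschke product decreases every Hardy norm with increasing weights, with an explicit gain coming from any one root. We obtain the full theorem, gain included, from one application of Bessel's inequality. The orthonormal system consists of the monomials above a given degree and a single geometric series. The proof uses neither an induction over the roots nor operator theory, and it applies without change to arbitrary inner functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Blaschke factorization.} Let $F \not\equiv 0$ be holomorphic near the closure of the unit disk $\mathbb{D}$, with roots $\alpha_1, \dots, \alpha_m$ in $\mathbb{D}$. Then
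$$ F = B \cdot G, \qquad B(z) = c\prod_{j=1}^{m} \frac{z-\alpha_j}{1-\overline{\alpha_j} z}, \qquad |c| = 1,$$
where $G$ does not vanish in $\mathbb{D}$. The functions $F$ and $G$ have the same modulus on the unit circle $\mathbb{T}$, so they have the same total energy. However, $G$ carries that energy at lower frequencies. The main result of Coifman and Steinerberger \cite[Theorem 1]{cs} measures this effect, and our purpose is to give a simpler proof of it.

\subsection{The unwinding series.} The motivation comes from the recursion
$$ F = B_1 G_1, \qquad G_n - G_n(0) = B_{n+1} G_{n+1},$$
in which every step is a Blaschke factorization. It produces the expansion
$$ F = G_1(0) B_1 + G_2(0) B_1 B_2 + G_3(0) B_1 B_2 B_3 + \dots,$$
introduced in the thesis of Nahon \cite{nahon}. Qian \cite{qian} proved that it converges in $L^2$, and Coifman and Peyri\`ere \cite{cp} treated $L^p$. The theorem of Coifman and Steinerberger gives decay of the functions $G_n$ in a whole family of weighted norms.

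\subsection{Related work.} The fact that division by $B$ decreases every tail sum of squared Taylor coefficients is classical. In signal processing it is Robinson's energy delay theorem (see Claerbout \cite{cl}), and Korenblum \cite{kor} proved a companion statement for norms of derivatives. Its equivalence with monotonicity of the weighted norms is pointed out in \cite{cs}. The issue is therefore the gain, and we know of two earlier routes to it.

The first route reflects the roots across the circle one at a time. In \cite{cs}, the weighted norms of $(z-\alpha)H$ and $(1-\overline{\alpha}z)H$ are expanded, the mixed terms are cancelled and the difference is summed by parts. The resulting identity is then applied along a chain of intermediate functions, with the distinguished root placed last. The same one-root computation, for partial energies, appears in \cite{cl}. Farnham \cite{far} carries the method over to functions in $\mathcal{H}^2$ with finitely many roots, which involves controlling a boundary term. He reaches infinitely many roots by a limiting argument for certain bounded weights.

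The second route is older than \cite{cs} and is due to Dyakonov \cite{dy} (see \cite[Theorem 3.1]{dy2}). He realizes the weighted norm as the Hilbert--Schmidt norm of a Hankel operator composed with a Fourier multiplier. He then computes that norm a second time, in a basis adapted to the splitting of $\mathcal{H}^2$ into $B\mathcal{H}^2$ and its orthogonal complement. In the notation of \S 2, his theorem gives
\begin{equation} \label{dyak}
\|BG\|_X^2 = \|G\|_X^2 + \sum_j \|G e_j\|_Y^2
\end{equation}
for every orthonormal basis $(e_j)$ of $\mathcal{H}^2 \ominus B\mathcal{H}^2$. Theorems \ref{main} and \ref{all} below can be deduced from \eqref{dyak}, so our contribution is the proof and not the generality of the statements.

Dyakonov's argument is the closest to ours and rests on the same orthogonality. In his terms, we look at one row of the Hankel matrix and keep one vector from the complement of $B\mathcal{H}^2$. That vector can be written down as a geometric series, after which the operators, the Hilbert--Schmidt norms and the complete basis are no longer needed. If the vector is dropped as well, what remains is the dual form of the familiar observation that a causal isometry can only delay energy. None of the results quoted here is used in the proofs.

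\subsection{Notation and Outline.} We regard the Hardy space $\mathcal{H}^2$ as a subspace of $L^2(\mathbb{T})$, with the inner product
$$ \langle f, g \rangle = \frac{1}{2\pi} \int_0^{2\pi} f(e^{it}) \overline{g(e^{it})}\, dt.$$
A bounded holomorphic function $B$ on $\mathbb{D}$ is \textit{inner} if $|B| = 1$ almost everywhere on $\mathbb{T}$. A reader who only wants the setting of \cite{cs} may take $B$ to be a finite Blaschke product and $G$ to be holomorphic near $\overline{\mathbb{D}}$. The statements are in \S 2 and the proofs in \S 3. The entire proof of the main result is \S 3.1.

\section{Statement of results}

\subsection{Setup.} Fix any sequence $0 = \gamma_0 \leq \gamma_1 \leq \gamma_2 \leq \dots$ and, following \cite{cs}, put
$$ \Big\| \sum_{n \geq 0} a_n z^n \Big\|_X^2 = \sum_{n \geq 0} \gamma_n |a_n|^2 \qquad \mbox{and} \qquad
\Big\| \sum_{n \geq 0} a_n z^n \Big\|_Y^2 = \sum_{n \geq 0} (\gamma_{n+1} - \gamma_n) |a_n|^2.$$
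No growth condition is imposed, and both quantities may take the value $+\infty$.

\subsection{The contraction inequality.} We state the theorem for a general inner factor, since the proof is the same.

\begin{theorem}[Main result] \label{main}
Let $B$ be inner, $G \in \mathcal{H}^2$ and $F = B \cdot G$. Then $\|G\|_X \leq \|F\|_X$. If $B(\alpha) = 0$ for some $\alpha \in \mathbb{D}$, then
\begin{equation} \label{gain}
\|G\|_X^2 + (1-|\alpha|^2) \left\| \frac{G}{1-\overline{\alpha} z} \right\|_Y^2 \leq \|F\|_X^2.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{cs}. Indeed, in a Blaschke factorization every root of $F$ in $\mathbb{D}$ is a root of $B$. If $\|F\|_X < \infty$, then \eqref{gain} shows that the gain is finite, so it may be moved to the right-hand side. The example $F = z-\alpha$, $G = 1-\overline{\alpha}z$ gives equality. For the unwinding series of $F \in X$, one takes $\alpha = 0$ at each step and telescopes, as in \cite{cs}, to get $\sum_{n \geq 2} \|G_n\|_Y^2 \leq \|F\|_X^2$.

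\subsection{Using all the roots.} A larger orthonormal system collects a gain from every root. Let $\alpha_1, \alpha_2, \dots$ be the finite or infinite list of roots of $B$ in $\mathbb{D}$, with multiplicity, and let
$$ e_j(z) = \frac{\sqrt{1-|\alpha_j|^2}}{1-\overline{\alpha_j} z} \prod_{i < j} \frac{z-\alpha_i}{1-\overline{\alpha_i} z}$$
be the associated Malmquist--Takenaka functions.

\begin{theorem} \label{all}
Let $B$ be inner, $G \in \mathcal{H}^2$ and $F = B \cdot G$. Then
$$ \|G\|_X^2 + \sum_j \|G e_j\|_Y^2 \leq \|F\|_X^2.$$
If the differences $\gamma_{n+1} - \gamma_n$ are nondecreasing, then also
$$ \|G\|_X^2 + \sum_j (1-|\alpha_j|^2) \left\| \frac{G}{1-\overline{\alpha_j} z} \right\|_Y^2 \leq \|F\|_X^2.$$
\end{theorem}

The first inequality is contained in \eqref{dyak}. The second is \cite[Theorem 2]{far} when there are finitely many roots; the case of infinitely many roots is left open in that preprint.

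\section{Proofs}

\subsection{Proof of Theorem \ref{main}.}
\begin{proof}
Let $f_k$, $g_k$, $h_k$ be the Taylor coefficients of $F$, $G$ and $G/(1-\overline{\alpha}z)$. Fix $n \geq 0$, let $R = \sum_{k > n} f_k z^k$ be the tail of $F$, and define on $\mathbb{T}$
$$ u = \sqrt{1-|\alpha|^2}\, \frac{z^{n+1}}{z-\alpha} = \sqrt{1-|\alpha|^2} \left( z^n + \alpha z^{n-1} + \alpha^2 z^{n-2} + \dots \right).$$
The series shows that the system $u, z^{n+1}, z^{n+2}, \dots$ is orthonormal in $L^2(\mathbb{T})$ and that
$$ \langle G, u \rangle = \sqrt{1-|\alpha|^2} \left( g_n + \overline{\alpha} g_{n-1} + \dots + \overline{\alpha}^{\,n} g_0 \right) = \sqrt{1-|\alpha|^2}\, h_n.$$
Let $v$ run through this system. Since $|B| = 1$, the functions $Bv$ are again orthonormal. Since $B(\alpha) = 0$, each $Bv$ is $z^{n+1}$ times a bounded holomorphic function, so it is orthogonal to $F - R$, a polynomial of degree at most $n$. Hence
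$$ \langle G, v \rangle = \langle F, Bv \rangle = \langle R, Bv \rangle,$$
and Bessel's inequality $\sum_v |\langle R, Bv \rangle|^2 \leq \|R\|_{L^2}^2$ reads
$$ (1-|\alpha|^2) |h_n|^2 + \sum_{k > n} |g_k|^2 \leq \sum_{k > n} |f_k|^2.$$
Multiply by $\gamma_{n+1} - \gamma_n$ and sum over $n \geq 0$. All terms are nonnegative and $\sum_{n < k} (\gamma_{n+1} - \gamma_n) = \gamma_k$, so the result is \eqref{gain}. If $u$ is left out of the system, no root is needed and the result is $\|G\|_X \leq \|F\|_X$.
\end{proof}

\subsection{Proof of Theorem \ref{all}.}
\begin{proof}
The $e_j$ have norm $1$. They are orthogonal because, for $i < j$, the function $e_j \overline{e_i}$ on $\mathbb{T}$ extends holomorphically to $\overline{\mathbb{D}}$ with a root at the origin. In the preceding proof, replace $u$ by the family $u_j = z^n \overline{e_j}$. These functions contain only frequencies at most $n$, so together with $z^{n+1}, z^{n+2}, \dots$ they form an orthonormal system. Moreover, $\langle G, u_j \rangle$ is the $n$-th Taylor coefficient of $G e_j$, and
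$$ B u_j = z^{n+1} \sqrt{1-|\alpha_j|^2}\, \frac{B}{z-\alpha_j} \prod_{i < j} \frac{1-\overline{\alpha_i} z}{z-\alpha_i}$$
is $z^{n+1}$ times a bounded holomorphic function. The rest of the argument is unchanged and gives the first inequality.

For the second we use an observation from \cite{far}. If the differences are nondecreasing, then $\|\cdot\|_Y^2$ is the sum of $\gamma_1 \|\cdot\|_{L^2}^2$ and the squared $X$-norm belonging to the weights $\gamma_{n+1} - \gamma_n - \gamma_1$. By Theorem \ref{main}, removing an inner factor therefore cannot increase $\|\cdot\|_Y$. Removing the finite Blaschke product in $e_j$ gives
$$ \|G e_j\|_Y^2 \geq (1-|\alpha_j|^2) \left\| \frac{G}{1-\overline{\alpha_j} z} \right\|_Y^2,$$
and the second inequality follows from the first.
\end{proof}

\end{document}
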